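\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\providecommand\ldb{\llbracket}
\providecommand\rdb{\rrbracket}

\begin{document}

\title[Undecidability and universality in positive semirings]{Undecidability and universality in finitely generated \\ valuations of polynomial semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	We study factorizations in the positive semirings $\nn_0[\alpha_1, \dots, \alpha_k]$ obtained by evaluating a polynomial semiring at positive real numbers. For one algebraic generator, additive atomicity can be read from the minimal polynomial. We prove that for three generators no algorithm decides additive atomicity, even when the generators lie in $\qq(\pi)$, and we construct a semiring $\nn_0[\alpha,\beta]$ whose membership problem is undecidable. Then we determine which local multiplicative structures occur in finitely generated positive semirings: up to isomorphism, the monoids formed by the divisors of the powers of an element are exactly the recursively enumerable submonoids of the groups $\zz^n$. It follows that a subset of $\nn_{\ge 2}$ is a multiplicative set of lengths in such a semiring if and only if it is a $\Sigma^0_2$ set. Finally, we show that multiplicative atomicity, the ascending chain condition on principal ideals, and the bounded and finite factorization properties are all undecidable for the multiplicative monoids in this class.
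\end{abstract}

\maketitle

\bigskip
\section{Introduction}
\label{sec:intro}

Much of factorization theory rests on the principle that finiteness conditions on a ring or a monoid restrict its arithmetic. Every Noetherian domain has the bounded factorization property \cite[Proposition~2.2]{AAZ90}, and every finitely generated cancellative commutative monoid has the finite factorization property \cite[Proposition~2.7.8]{GH06}. Accordingly, the classical pathologies, beginning with the atomic domain of A.~Grams~\cite{aG74}, are built from infinitely many generators.
\smallskip

This paper is about the semirings
\[
	\nn_0[\alpha_1, \dots, \alpha_k] = \{ f(\alpha_1, \dots, \alpha_k) : f \in \nn_0[X_1, \dots, X_k] \},
\]
where $\alpha_1, \dots, \alpha_k$ are positive real numbers. We call them finitely generated positive semirings. Each is described by finitely many data, and each carries an additive and a multiplicative monoid, neither of which has to be finitely generated. The basic problem is to locate these two monoids, in terms of the generators, in the diagram of D.~D. Anderson, D.~F. Anderson, and M.~Zafrullah~\cite{AAZ90} shown in Figure~\ref{fig:AAZ}. The properties in the diagram are defined in Section~\ref{sec:background}.

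\begin{figure}[h]
	\begin{tikzcd}
		\textbf{UFM} \arrow[r, Rightarrow] \arrow[d, Rightarrow] & \textbf{HFM} \arrow[d, Rightarrow] \\
		\textbf{FFM} \arrow[r, Rightarrow] & \textbf{BFM} \arrow[r, Rightarrow] & \textbf{ACCP} \arrow[r, Rightarrow] & \textbf{atomic}
	\end{tikzcd}
	\caption{The standard factorization properties of a monoid.}
	\label{fig:AAZ}
\end{figure}

For one generator, the additive problem has good answers. After the work of Chapman, Gotti, and Gotti~\cite{CGG20} on rational generators, Correa-Morris and Gotti~\cite{CG22} proved that $(\nn_0[\alpha],+)$ is atomic exactly when $1$ is an atom. They also showed that the ACCP implies finite factorization, and they characterized unique factorization by the minimal polynomial of~$\alpha$. Chen, Gotti, Lu, and Yao~\cite{CGLY26} then characterized the non-atomic case by the minimal polynomial as well. Several generators were recently considered by Chen, Gotti, and Yao~\cite{CGY26}, who proved that bounded and finite factorization remain equivalent, and who found two-generator examples that have atoms without being atomic. On the multiplicative side, positive semirings were studied by Baeth, Chapman, and Gotti~\cite{BCG21}, and the one-generator case in~\cite{DGLP26,DGZ26,GKKW26}. For a rational generator, the parameters giving the ACCP, bounded factorization, or finite factorization are now known explicitly, and atomicity is known to fail for some parameters~\cite{DGZ26,GKKW26}.
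\smallskip

Two questions underlie this line of work. Can the characterizations found for one generator be extended to all finitely generated positive semirings? And how much does finite generation restrict the arithmetic of a semiring? We address both.
\smallskip

Our first result shows that additive atomicity has no effective characterization, already for three generators. For every recursively enumerable set $A \subseteq \nn_0$, we construct $\alpha, \beta, \gamma, \delta \in \qq(\pi)$ such that, for every $c \in \nn_0$, the numbers $\alpha$, $\beta$, and $\gamma + c\delta$ are positive and
\[
	c \in A \iff \gamma + c\delta \in \nn_0[\alpha,\beta] \iff (\nn_0[\alpha,\beta,\gamma + c\delta],+) \text{ is atomic}
\]
(Theorems~\ref{thm:membership} and~\ref{thm:additive}). Our second result is a realization theorem with a converse, in the spirit of Higman's embedding theorem~\cite{gH61}. The multiplicative factorizations of an element $x$ take place in the monoid $\ldb x \rdb$ of all divisors of powers of $x$. We prove that the monoids $\ldb x \rdb$ arising in finitely generated positive semirings are, up to isomorphism, precisely the recursively enumerable submonoids of the groups $\zz^n$ (Theorem~\ref{thm:realization}). From this we determine all multiplicative sets of lengths in the class (Theorem~\ref{thm:lengths}). The same construction shows that each property in the bottom row of Figure~\ref{fig:AAZ} is undecidable for the multiplicative monoid (Theorem~\ref{thm:multiplicative}).
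\smallskip

Both results rest on the negative solution of Hilbert's tenth problem. For the first, the closest earlier work is Narendran's theorem~\cite{pN96} that systems of linear equations over $\nn_0[X]$ are undecidable (see also Dong~\cite{rD24}). Lemma~\ref{lem:system} is a version of that encoding with a bound on the coefficients of a solution. The new step is to compress the whole system into one irreducible relation between two positive numbers. For the second, the idea of looking at the elements of a semiring that are invertible in an ambient ring appears in the technical monoids of~\cite{DGZ26}. The new steps are a finite generation result (Proposition~\ref{prop:pullback}) and an encoding of Diophantine equations that is compatible with multiplication. All our constructions use one transcendental number, and we make no claim about decidability for algebraic generators.

\bigskip
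\section{Notation and Background}
\label{sec:background}

We write $\nn$ for the set of positive integers, $\nn_0$ for $\nn \cup \{0\}$, and $\ldb a,b \rdb$ for $\{n \in \zz : a \le n \le b\}$. For $f,g \in \zz[X]$, the notation $f \preceq g$ means that $g - f \in \nn_0[X]$.

\smallskip
\subsection{Atomic Monoids}

The monoids whose factorizations we study are commutative and cancellative. Let $M$ be such a monoid, written multiplicatively, and let $M^\times$ be its group of units. An \emph{atom} is a nonunit that is not a product of two nonunits, and $M$ is \emph{atomic} if each nonunit is a product of atoms. Such products, taken up to order and associates, are called \emph{factorizations}. The \emph{set of lengths} $\mathsf{L}(x)$ of a nonunit $x$ consists of all $\ell \in \nn$ such that $x$ is a product of $\ell$ atoms; it may be empty.

An atomic monoid is a \emph{bounded factorization monoid} (BFM) if all its sets of lengths are finite, and a \emph{half-factorial monoid} (HFM) if they are all singletons. It is a \emph{finite factorization monoid} (FFM) if each nonunit has finitely many factorizations, and a \emph{unique factorization monoid} (UFM) if each nonunit has exactly one. The \emph{ACCP} is the ascending chain condition on principal ideals.

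A submonoid of $M$ is \emph{divisor-closed} if it contains all the divisors in $M$ of its elements. An element of such a submonoid has the same factorizations there as in $M$. The smallest divisor-closed submonoid containing $x$ is
\[
	\ldb x \rdb := \{y \in M : y \text{ divides } x^k \text{ in } M \text{ for some } k \in \nn\}.
\]
We refer to~\cite{GH06} for further background.

\smallskip
\subsection{Positive Semirings}

A \emph{subsemiring} of a commutative ring is a subset that contains $0$ and $1$ and is closed under sums and products. A \emph{positive semiring} is a subsemiring $S$ of $\rr$ contained in $\rr_{\ge 0}$. Its additive monoid is $(S,+)$, and its multiplicative monoid is $S^* := S \setminus \{0\}$. Every additive atom of $\nn_0[\alpha_1, \dots, \alpha_k]$ is a monomial in the generators, because these monomials generate the additive monoid.

We need two classical facts. The first is Roquette's theorem: an integral domain that is finitely generated as a ring has a finitely generated group of units (see \cite[Chapter~2, Section~7]{sL83}). The second is due to P\'olya.

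\begin{theorem} \cite[Theorem~56]{HLP52} \label{thm:Polya}
	If a form $G \in \rr[Y,Z]$ is positive on $\rr_{\ge 0}^2 \setminus \{(0,0)\}$, then $(Y+Z)^N G$ has nonnegative coefficients for some $N \in \nn$.
\end{theorem}

\smallskip
\subsection{Computability}

A subset of $\zz^n$ is \emph{recursively enumerable} if some algorithm lists its elements. A set $L \subseteq \nn_0$ is a \emph{$\Sigma^0_2$ set} if there is a recursively enumerable set $K \subseteq \nn_0^2$ such that
\begin{equation} \label{eq:Sigma2}
	L = \{\ell \in \nn_0 : (\ell,k) \notin K \text{ for some } k \in \nn_0\}.
\end{equation}
The same definition applies to sets of tuples. This class contains the recursively enumerable sets and their complements, and it is closed under finite intersections, bounded universal quantifiers, and existential quantifiers. We use the theorem of Davis, Putnam, Robinson, and Matiyasevich in the following form.

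\begin{theorem} \cite{mD73,yM70} \label{thm:DPRM}
	For every recursively enumerable set $A \subseteq \nn_0^n$, there exist $m \ge n$ and $p \in \zz[V_1, \dots, V_m]$ such that $A = \{(v_1, \dots, v_n) : v \in \nn_0^m \text{ and } p(v) = 0\}$. In particular, no algorithm decides whether an integer polynomial has a zero in nonnegative integers.
\end{theorem}

In our decision problems, an element of $\qq(\pi)$ is given by the rational function over $\qq$ that represents it, and a semiring is given by a finite list of positive generators in $\qq(\pi)$. Equality and order in $\qq(\pi)$ are decidable, so no difficulty is hidden in the input.

\bigskip
\section{Algebraic Considerations}
\label{sec:algebraic}

This section prepares the two constructions. Its first part is used in Section~\ref{sec:additive}, and its second part in Section~\ref{sec:multiplicative}.

\smallskip
\subsection{Linear Inequalities over $\zz[X]$}

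For $n \in \nn$, set $\sigma_n := \sum_{j=0}^n 2^j X^j$. The point of the next lemma is that, although the degree of a solution cannot be bounded in advance, its coefficients can.

\begin{lemma} \label{lem:system}
	Let $A \subseteq \nn_0$ be recursively enumerable. There exist $r,s \in \nn$ and polynomials $a_{ij}, b_i, b'_i \in \zz[X]$, with each $a_{ij}$ of degree at most $1$, such that for every $c \in \nn_0$ the system
	\begin{equation} \label{eq:system}
		(b_i + c b'_i) W + \sum_{j=1}^s a_{ij} h_j \succeq 0 \qquad (i \in \ldb 1,r \rdb)
	\end{equation}
	in the unknowns $h_1, \dots, h_s \in \zz[X]$, with parameter $W \in \zz[X]$, has the following properties.
	\begin{enumerate}
		\item If the system has a solution for $W = 1$, then $c \in A$.
		\smallskip

		\item If $W = 1-X$, or if $W = 1$ and $c \in A$, then there are a solution and an $n \in \nn$ such that $-16(c+1)\sigma_n \preceq h_j \preceq 16(c+1)\sigma_n$ for every $j \in \ldb 1,s \rdb$.
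	\end{enumerate}
\end{lemma}

\begin{proof}
	Apply Theorem~\ref{thm:DPRM} and Lagrange's four-square theorem, and introduce a new unknown for each subexpression of the resulting polynomial. This gives a finite system $\mathcal{E}$ of equations in $x_1, \dots, x_m$, each of one of the forms
	\[
		x_i = 1, \qquad x_i + x_j = x_k, \qquad x_i x_j = x_k,
	\]
	such that $c \in A$ if and only if $\mathcal{E}$ has an integer solution with $x_1 = c$. By adding unknowns, we may assume that each equation $x_i x_j = x_k$ is accompanied in $\mathcal{E}$ by an equation $x_i + x_j = x_l$. Consider unknowns $P_0, \dots, P_m \in \zz[X]$ subject to $P_i \succeq 0$ and to the conditions
	\begin{align*}
		X-1 &\mid P_i - W && \text{for each } i \in \ldb 0,m \rdb, \\
		(X-1)^2 &\mid P_1 - P_0 - c(X-1)W, \\
		(X-1)^2 &\mid P_i - XP_0 && \text{for each equation } x_i = 1, \\
		(X-1)^2 &\mid P_i + P_j - P_k - P_0 && \text{for each equation } x_i + x_j = x_k, \\
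		(X-1)^3 &\mid P_l - P_i - P_j + P_0 - (X-1)(P_k - P_0) && \text{for each equation } x_i x_j = x_k.
	\end{align*}
	Replace each condition $(X-1)^e \mid R$ by the equations $R = (X-1)Q_1$ and $Q_{i-1} = (X-1)Q_i$ for $i \in \ldb 2,e \rdb$, in new unknowns $Q_1, \dots, Q_e$. Then replace each equation by two inequalities. The result has the form~\eqref{eq:system}, with coefficients $a_{ij}$ of degree at most~$1$.
	\smallskip

	Suppose that $W = 1$. The conditions $P_i \succeq 0$ and $X - 1 \mid P_i - 1$ say that $P_i = X^{n_i}$ for some $n_i \in \nn_0$. Set $x_i := n_i - n_0$. In $\zz[X,X^{-1}]$, we have $X^x - 1 \equiv x(X-1) \pmod{(X-1)^2}$ for every $x \in \zz$. Hence the second, third, and fourth conditions say that $x_1 = c$, that $x_i = 1$, and that $x_i + x_j = x_k$, respectively. When they hold, the polynomial in the fifth condition equals
	\[
		X^{n_0} \big( (X^{x_i} - 1)(X^{x_j} - 1) - (X-1)(X^{x_k} - 1) \big),
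	\]
	which is divisible by $(X-1)^3$ exactly when $x_i x_j = x_k$. This proves~(1). It also gives a solution whenever $c \in A$, because every integer solution of $\mathcal{E}$ has the form $(n_i - n_0)_i$ with all $n_i \in \nn_0$. If $W = 1-X$, then $P_0 = \dots = P_m = 0$ satisfies all the conditions.
	\smallskip

	In the solutions just described, each $P_i$ is $0$ or a power of $X$, and the absolute values of the coefficients of each dividend $R$ add up to at most $8(c+1)$. As a power series, $Q_i = \pm R (1-X)^{-i}$ with $i \le 3$. So the coefficient of $X^j$ in $Q_i$ has absolute value at most $8(c+1)\binom{j+2}{2} \le 16(c+1)2^j$. Part~(2) follows by taking $n$ larger than the degrees of all the unknowns.
\end{proof}

\smallskip
\subsection{Semirings Defined by Positivity and Congruences}

Let $J$ be the open interval $(\frac12,1)$. Fix $D \in \nn$ and a polynomial $U \in \zz[X]$ that is positive on $J$ and satisfies $U(0) = 1$. Set
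\[
	\Lambda := \zz[X, U^{-1}] \quad \text{and} \quad \Lambda_+ := \{f \in \Lambda : f > 0 \text{ on } J\} \cup \{0\}.
\]
Since $U$ is invertible modulo $X^D$, there is a surjective reduction map $\Lambda \to \zz[X]/(X^D)$ with kernel $X^D \Lambda$. We denote it by $f \mapsto \overline{f}$. We begin with a standard consequence of P\'olya's theorem.

\begin{lemma} \label{lem:cone}
	The semiring $\Lambda_+$ is generated by $2X-1$, $1-X$, and $U^{-1}$.
\end{lemma}

\begin{proof}
	The three elements belong to $\Lambda_+$, so it suffices to express each $f \in \zz[X]$ that is positive on $J$. We have $X = (2X-1) + (1-X)$ and $1 = (2X-1) + 2(1-X)$. Hence $f = G(2X-1,1-X)$ for some form $G \in \zz[Y,Z]$, and $G$ is positive on $\rr_{>0}^2$. Write $G = Y^a Z^b G_1$, where $G_1$ is divisible by neither $Y$ nor $Z$. Then $G_1$ is positive on $\rr_{\ge 0}^2 \setminus \{(0,0)\}$. By Theorem~\ref{thm:Polya} applied to $G_1(Y,Z/2)$, the form $(Y+2Z)^N G$ belongs to $\nn_0[Y,Z]$ for some $N$. Its value at $(2X-1,1-X)$ is $f$.
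\end{proof}

The next result lets us impose an arbitrary finitely generated condition on the residues without losing finite generation.

\begin{prop} \label{prop:pullback}
	If $T$ is a finitely generated subsemiring of $\zz[X]/(X^D)$, then
	\[
		S := \{f \in \Lambda_+ : \overline{f} \in T\}
	\]
	is a finitely generated semiring. Generators of $S$ can be computed from $U$, $D$, and generators of $T$.
\end{prop}

\begin{proof}
	Set $z := (1 - (2X)^D)^2 (1 - X^D)^N$, where $N \in \nn$ is so large that $\sup_J z < 1$. Then $z \in \Lambda_+$ and $\overline{z} = 1$, and $z$ vanishes at both endpoints of $J$. For $f \in \Lambda$ and $g \in \Lambda_+ \setminus \{0\}$, the rational function $z^k f/g$ is bounded on $J$ for some $k$, and so it tends uniformly to $0$ as $k \to \infty$. Therefore
	\begin{equation} \label{eq:small}
		g \pm z^k f \in \Lambda_+ \setminus \{0\} \quad \text{for all sufficiently large } k.
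	\end{equation}
	In particular, every residue $\overline{f}$ has a lift in $\Lambda_+ \setminus \{0\}$, namely $X^D + z^k f$ for $k$ large.
	\smallskip

	Set $\nu_0 := 1$, and let $\nu_1, \dots, \nu_{2D} \in \Lambda_+ \setminus \{0\}$ lift the residues $\pm X^i$ for $i \in \ldb 0, D-1 \rdb$. Given $g \in \Lambda_+ \setminus \{0\}$, write $\overline{g} = \sum_{j=1}^{2D} n_j \overline{\nu_j}$ with $n_j \in \nn_0$. By~\eqref{eq:small}, there is a $k$ such that
	\begin{equation} \label{eq:module}
		g = s_g + z^k \sum_{j=1}^{2D} n_j \nu_j, \quad \text{where } s_g \in \Lambda_+ \text{ and } \overline{s_g} = 0.
	\end{equation}
	Let $S'$ be the semiring generated by the following finitely many elements of $S$:
	\begin{itemize}
		\item the polynomial $z$, and one lift in $\Lambda_+$ of each generator of $T$;
		\item the elements $X^D \nu_j$ for $j \in \ldb 0,2D \rdb$;
		\item the elements $s_{y\nu_j}$ for $j \in \ldb 0,2D \rdb$ and $y \in \{2X-1, 1-X, U^{-1}\}$.
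	\end{itemize}
	The subset $\sum_{j=0}^{2D} S' \nu_j$ of $\Lambda_+$ contains $1$ and is closed under addition. By~\eqref{eq:module}, it is closed under multiplication by $2X-1$, $1-X$, and $U^{-1}$. So it equals $\Lambda_+$ by Lemma~\ref{lem:cone}, and it follows that $X^D \Lambda_+ \subseteq S'$.
	\smallskip

	Now take a nonzero $g \in S$. Since $S'$ maps onto $T$, there is an $f \in S'$ with $\overline{f} = \overline{g}$. For $k$ large, \eqref{eq:small} gives $g - z^k f \in \Lambda_+ \cap X^D \Lambda = X^D \Lambda_+ \subseteq S'$. Thus, $g \in S'$, and so $S = S'$. The exponents needed to write down the generators can be found by search, because positivity on $J$ is decidable by Sturm's theorem.
\end{proof}

The number $\pi/4$ is transcendental and lies in $J$. Hence evaluation at $\pi/4$ identifies the semiring $S$ of Proposition~\ref{prop:pullback} with a finitely generated positive semiring contained in $\qq(\pi)$. We make this identification from now on.

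\bigskip
\section{Additive Atomicity}
\label{sec:additive}

Throughout this section, we fix a recursively enumerable set $A \subseteq \nn_0$, together with the data $r,s,a_{ij},b_i,b'_i$ of Lemma~\ref{lem:system}.

\smallskip
\subsection{Two Generators}

We store the rows of the matrix $(a_{ij})$ in the coefficients of a single polynomial $F(X,Y) = \sum_{k=0}^d F_k(X) Y^k$, separated by long runs of large positive coefficients. When $F$ is multiplied by a polynomial whose coefficients are the unknowns, some coefficients of the product reproduce the system~\eqref{eq:system}. The runs allow us to keep the others nonnegative.

Set $t := s+1$ and $d := (3r+2)t$. The \emph{blocks} are the intervals $\ldb (3i-1)t, 3it \rdb$ for $i \in \ldb 1,r \rdb$. An index is \emph{free} if it belongs to $\ldb 0,d-1 \rdb$ and to no block. Define
\[
	F_{3it - j} := 5a_{ij}, \qquad F_{3it} := 0, \qquad F_{(3i-1)t} := 0, \qquad F_d := 6X - 2
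\]
for $i \in \ldb 1,r \rdb$ and $j \in \ldb 1,s \rdb$. Choose $C \in \nn$ coprime to $10$ and at least as large as the absolute value of every coefficient of these polynomials, and set
\[
	F_k := 5C(1+X) \quad \text{for every free index } k.
\]
We also put $F_k := 0$ for $k < 0$ and for $k > d$.

Since each $F_k$ has degree at most $1$, we can write $F = f_0(Y) + X f_1(Y)$. The polynomials $f_0$ and $f_1$ have degree $d$ and constant term $5C$, and their leading coefficients are $-2$ and $6$. Thus, $-f_0(y)/f_1(y) \to \frac13$ as $y \to \infty$. Let $\beta$ be a positive integer multiple of $\pi$ so large that
\[
	\alpha := -\frac{f_0(\beta)}{f_1(\beta)}
\]
lies in $(0,1)$.

\begin{prop} \label{prop:two generators}
	The following statements hold.
	\begin{enumerate}
		\item The polynomials in $\zz[X,Y]$ that vanish at $(\alpha,\beta)$ are the multiples of $F$ in $\zz[X,Y]$.
		\smallskip

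		\item Every monomial $\alpha^i \beta^j$ is an atom of $(\nn_0[\alpha,\beta],+)$. In particular, this monoid is atomic.
	\end{enumerate}
\end{prop}

\begin{proof}
	(1) The polynomial $f_0$ is primitive because $5C$ is odd, and it is irreducible by Eisenstein's criterion at~$5$. It does not divide $f_1$, since the two polynomials have the same degree and the same constant term but are different. Hence $F$ is a primitive linear polynomial in $X$ over the UFD $\zz[Y] \cong \zz[\beta]$, and its root is $\alpha$. The statement follows from Gauss' Lemma.
	\smallskip

	(2) Suppose that $\alpha^i \beta^j = P(\alpha,\beta)$ for some $P \in \nn_0[X,Y]$ different from $X^i Y^j$. As $\alpha$ and $\beta$ are positive, the monomial $X^i Y^j$ does not occur in $P$. By part~(1), $P - X^i Y^j = FG$ for some nonzero $G \in \zz[X,Y]$. The only negative coefficient of $FG$ is the coefficient $-1$ of $X^i Y^j$.

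	The leading coefficient of $FG$ with respect to $Y$ is a nonzero multiple of $6X-2$. It has a positive root, and so it has a negative coefficient. Therefore $\deg_Y FG = j$. Now let $g(Y)$ be the coefficient of the lowest power of $X$ occurring in $FG$. Then $g$ is a nonzero multiple of $f_0$ in $\zz[Y]$. The polynomial $f_0$ has a positive root, because its constant and leading coefficients have opposite signs. So $g$ also has a negative coefficient, which means that it contains the term $-Y^j$. As $\deg g \le j$, the leading coefficient of $g$ is $-1$. This is impossible, because the leading coefficient of $f_0$ is $-2$.
\end{proof}

For $c \in \nn_0$, set $\kappa_c := 32s(c+1)$ and
\[
	\Phi_c(X,Y) := 2\kappa_c Y^{d+t} + 5\sum_{i=1}^r (b_i + c b'_i) Y^{3it}, \qquad \gamma_c := \Phi_c(\alpha,\beta).
\]
Observe that $\gamma_c = \gamma + c\delta$ for elements $\gamma, \delta \in \zz[\alpha,\beta]$ that do not depend on $c$.

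\begin{theorem} \label{thm:membership}
	For every $c \in \nn_0$, the following statements hold.
	\begin{enumerate}
		\item $\gamma_c \in \nn_0[\alpha,\beta]$ if and only if $c \in A$.
		\smallskip

		\item $(1-\alpha)\gamma_c$ is a nonzero element of $\nn_0[\alpha,\beta]$. In particular, $\gamma_c > 0$.
	\end{enumerate}
\end{theorem}

\begin{proof}
	For $W \in \zz[X]$ and $G = \sum_{j=0}^t h_j(X) Y^j \in \zz[X,Y]$, let $E_k \in \zz[X]$ denote the coefficient of $Y^k$ in $W\Phi_c + FG$. Since $F_k = 0$ at both endpoints of each block,
	\begin{equation} \label{eq:designated}
		E_{3it} = 5 \bigg( (b_i + c b'_i) W + \sum_{j=1}^s a_{ij} h_j \bigg) \qquad (i \in \ldb 1,r \rdb).
	\end{equation}

	Suppose first that $\gamma_c \in \nn_0[\alpha,\beta]$. By Proposition~\ref{prop:two generators}(1), there is a $G \in \zz[X,Y]$ with $\Phi_c + FG \in \nn_0[X,Y]$. If $\deg_Y G > t$, then the leading coefficient of $\Phi_c + FG$ with respect to $Y$ is a nonzero multiple of $6X-2$, which cannot belong to $\nn_0[X]$. Hence $\deg_Y G \le t$, and~\eqref{eq:designated} yields a solution of~\eqref{eq:system} with $W = 1$. Thus, $c \in A$ by Lemma~\ref{lem:system}(1).
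	\smallskip

	For the remaining assertions, suppose that $W = 1-X$, or that $W = 1$ and $c \in A$. It suffices to find $G$ such that $W\Phi_c + FG$ is a nonzero element of $\nn_0[X,Y]$. Take $h_1, \dots, h_s$ and $n$ as in Lemma~\ref{lem:system}(2), and set $\omega := 16(c+1)\sigma_n$, so that $-\omega \preceq h_j \preceq \omega$ for $j \in \ldb 1,s \rdb$. Complete the definition of $G$ by
	\[
		h_0 = h_t := 2s\omega = \kappa_c \sigma_n.
	\]
	We verify that $E_k \succeq 0$ for each $k \in \ldb 0, d+t \rdb$.
	\smallskip

	\noindent \emph{Case 1:} $k = 3it$ for some $i \in \ldb 1,r \rdb$. Then $E_k \succeq 0$ by~\eqref{eq:designated}.
	\smallskip

	\noindent \emph{Case 2:} $k = d+t$. Then
	\[
		E_k = \kappa_c \big( 2W + (6X-2)\sigma_n \big) = \kappa_c \bigg( 2W - 2 + \sum_{j=1}^n 2^j X^j + 6 \cdot 2^n X^{n+1} \bigg).
	\]
	As $n \ge 1$, this is a nonzero element of $\nn_0[X]$ for both values of $W$.
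	\smallskip

	\noindent \emph{Case 3:} $k$ is any other index. Then
	\[
		E_k = (F_k + F_{k-t}) \, 2s\omega + \sum_{j=1}^s F_{k-j} h_j.
	\]
	The integers that are not free form the blocks and the two rays $\zz_{<0}$ and $\zz_{\ge d}$, and any two of these sets are at distance greater than $t$. If $k$ and $k-t$ were in the same one, then we would have $k = 3it$ for some $i \in \ldb 1,r \rdb$, or $k < 0$, or $k \ge d+t$. So at least one of $k$ and $k-t$ is free, and our choice of $C$ gives $F_k + F_{k-t} \succeq 4C(1+X)$. Each $F_{k-j}$ has degree at most $1$ and coefficients of absolute value at most $5C$, whence $F_{k-j} h_j \succeq -5C(1+X)\omega$. Therefore $E_k \succeq (8sC - 5sC)(1+X)\omega \succeq 0$.
\end{proof}

\smallskip
\subsection{Three Generators}

We now adjoin $\gamma_c$. Part~(2) of Theorem~\ref{thm:membership} ensures that this creates no new atoms. An identity of the kind used in the next proof also lies behind the non-atomic examples in \cite[Section~4]{CGY26}.

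\begin{theorem} \label{thm:additive}
	For every $c \in \nn_0$, the additive monoid of the positive semiring $\nn_0[\alpha,\beta,\gamma_c]$ is atomic if and only if $c \in A$.
\end{theorem}

\begin{proof}
	Set $S := \nn_0[\alpha,\beta,\gamma_c]$. If $c \in A$, then $S = \nn_0[\alpha,\beta]$ by Theorem~\ref{thm:membership}(1), and so $(S,+)$ is atomic by Proposition~\ref{prop:two generators}(2).

	Suppose that $c \notin A$. By Theorem~\ref{thm:membership}(2), the equality $\gamma_c = \alpha\gamma_c + (1-\alpha)\gamma_c$ writes $\gamma_c$ as a sum of two nonzero elements of $S$. Multiplying it by monomials, we see that $\alpha^i \beta^j \gamma_c^k$ is not an atom when $k \ge 1$. Hence all the atoms of $(S,+)$ lie in $\nn_0[\alpha,\beta]$. Since $\gamma_c \notin \nn_0[\alpha,\beta]$ by Theorem~\ref{thm:membership}(1), the element $\gamma_c$ is not a sum of atoms.
\end{proof}

Taking for $A$ a recursively enumerable set that is not recursive, we obtain the following corollary.

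\begin{cor} \label{cor:additive}
	There are positive numbers $\alpha, \beta \in \qq(\pi)$ for which each of the following problems, with input a positive $\eta \in \zz[\alpha,\beta]$, is undecidable.
	\begin{enumerate}
		\item Does $\eta$ belong to $\nn_0[\alpha,\beta]$?
		\smallskip

		\item Is the monoid $(\nn_0[\alpha,\beta,\eta],+)$ atomic?
	\end{enumerate}
\end{cor}

\begin{remark}
	Every semiring in Theorem~\ref{thm:additive} has $1$ as an additive atom, which is the condition that characterizes atomicity for one generator \cite[Theorem~4.2]{CG22}. Indeed, an equality $1 = P(\alpha,\beta,\gamma_c)$ with $P \in \nn_0[X,Y,Z]$ is an identity of rational functions of $\beta$. As $\beta \to \infty$, we have $\alpha \to \frac13$ and $\gamma_c \to \infty$. So $P$ involves only $X$, and then $P = 1$ because $\alpha$ is transcendental.
\end{remark}

\bigskip
\section{The Multiplicative Structure}
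\label{sec:multiplicative}

In this section, we turn to the monoids $S^*$. All our results about them come from one construction.

\smallskip
\subsection{Divisor-Closed Submonoids}

Take $n, m \in \nn$ with $m \ge 2n$, and let $p \in \zz[V_1, \dots, V_m]$. Set
\[
	\rho(v) := (v_1 - v_{n+1}, \dots, v_n - v_{2n}),
\]
and let $M_p$ be the submonoid of $\zz^n$ generated by $\{\rho(v) : v \in \nn_0^m \text{ and } p(v) = 0\}$. Every recursively enumerable submonoid $M$ of $\zz^n$ has the form $M_p$, as one sees by applying Theorem~\ref{thm:DPRM} to the set $\{v \in \nn_0^{2n} : \rho(v) \in M\}$.

\begin{prop} \label{prop:construction}
	From $n$ and $p$, one can compute $D \in \nn$, distinct nonconstant irreducible polynomials $u_1, \dots, u_n \in \zz[X]$ that are positive on $J$ and have constant term $1$, and finitely many generators of a semiring $S$, such that the following statements hold for $U := u_1 \cdots u_n$.
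	\begin{enumerate}
		\item $X^D \Lambda_+ \subseteq S \subseteq \Lambda_+$.
		\smallskip

		\item For $h \in \zz^n$, the element $u^h := u_1^{h_1} \cdots u_n^{h_n}$ belongs to $S$ if and only if $h \in M_p$.
		\smallskip

		\item $X^j u^h \notin S$ for all $j \in \ldb 1, D-1 \rdb$ and $h \in \zz^n$.
	\end{enumerate}
\end{prop}

\begin{proof}
	Introduce one more variable $V_0$, set $q := V_0 + p^2$, and let $d \ge 1$ be the total degree of $q$. The polynomial $q$ is nonnegative on $\nn_0^{m+1}$, where it vanishes exactly when $V_0$ and $p$ do. We regard $\rho$ as a linear map on $\zz^{m+1}$ that ignores the coordinate $v_0$. For $k = (k_0, \dots, k_m) \in \nn_0^{m+1}$, write $|k| := \sum_j k_j$ and $\binom{V}{k} := \prod_j \binom{V_j}{k_j}$, and let $\iota_0, \dots, \iota_m$ be the standard basis vectors. Newton's interpolation formula gives
	\[
		q = \sum_{|k| \le d} c_k \binom{V}{k}, \quad \text{where } c_k \in \zz \text{ and } c_{\iota_0} = 1.
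	\]

	Set $a_j := (d+1)^{m+1} + (d+1)^j$ for $j \in \ldb 0,m \rdb$, and set $B := (d+1)^{m+2}$ and $D := 2B$. By uniqueness of expansions in base $d+1$, the integers $k \cdot a := \sum_j k_j a_j$ with $|k| \le d$ are distinct and less than $B$. If $|k| > d$, then $k \cdot a \ge B$. In the ring $\zz[X]/(X^D)$, consider the elements
	\[
		t_j := 1 + X^{a_j} \quad (j \in \ldb 0,m \rdb) \qquad \text{and} \qquad e_k := 2X^{B + k \cdot a} \quad (|k| \le d).
	\]
	The $e_k$ form a basis of a free abelian group $E$, and the product of any two elements of $E$ is zero. For $v \in \nn_0^{m+1}$, the binomial theorem gives
	\[
		\varepsilon(v) := 2X^B t_0^{v_0} \cdots t_m^{v_m} = \sum_{|k| \le d} \binom{v}{k} e_k.
	\]
	Define homomorphisms $\lambda \colon E \to \zz$ and $\mu \colon E \to \zz^n$ by $\lambda(e_k) = c_k$, by $\mu(e_k) = \rho(k)$ if $|k| = 1$, and by $\mu(e_k) = 0$ otherwise. Then
	\begin{equation} \label{eq:moments}
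		\lambda(\varepsilon(v)) = q(v) \quad \text{and} \quad \mu(\varepsilon(v)) = \rho(v).
	\end{equation}
	Set $E_0 := \ker \lambda \cap \ker \mu$. Let $T$ be the subsemiring of $\zz[X]/(X^D)$ generated by $t_0, \dots, t_m$, by $2X^B$, and by the elements $1 \pm \xi$, where $\xi$ runs through a basis of $E_0$. The nonzero products of these generators are precisely the elements
	\begin{equation} \label{eq:products}
		t_0^{v_0} \cdots t_m^{v_m}(1 + \xi) \quad \text{and} \quad \varepsilon(v), \qquad \text{where } v \in \nn_0^{m+1} \text{ and } \xi \in E_0.
	\end{equation}
	Those of the first kind have constant term $1$. Those of the second kind have constant term $0$ and even coefficients.
	\smallskip

	\noindent {\it Claim.} For $\phi \in \ker \lambda$, we have $1 + \phi \in T$ if and only if $\mu(\phi) \in M_p$.
	\smallskip

	\noindent {\it Proof of Claim.} Suppose that $1 + \phi$ is a sum of elements in~\eqref{eq:products}. Comparing constant terms, we see that exactly one summand is of the first kind, say $t_0^{v_0} \cdots t_m^{v_m}(1 + \xi)$. Reducing modulo $X^B$ gives $t_0^{v_0} \cdots t_m^{v_m} \equiv 1$. The coefficient of $X^{a_j}$ on the left is $v_j$, and so $v = 0$. Thus,
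	\[
		\phi = \xi + \varepsilon(w_1) + \dots + \varepsilon(w_l)
	\]
	for some $l \in \nn_0$ and $w_1, \dots, w_l \in \nn_0^{m+1}$. Applying $\lambda$ and using~\eqref{eq:moments}, we find that $\sum_i q(w_i) = 0$. Hence every $w_i$ is a zero of $q$, and $\mu(\phi) = \sum_i \rho(w_i) \in M_p$.

	Conversely, if $\mu(\phi) \in M_p$, then $\mu(\phi) = \sum_i \rho(w_i)$ for some zeros $w_i \in \nn_0^{m+1}$ of $q$. By~\eqref{eq:moments}, the element $\xi := \phi - \sum_i \varepsilon(w_i)$ lies in $E_0$. Therefore $1 + \phi = (1 + \xi) + \sum_i \varepsilon(w_i) \in T$, and the claim is proved.
	\smallskip

	For $i \in \ldb 1,n \rdb$, set $\phi_i := e_{\iota_i} - c_{\iota_i} e_{\iota_0}$. Then $\lambda(\phi_i) = 0$, and $\mu(\phi_i)$ is the $i$-th standard basis vector of $\zz^n$. Represent $\phi_i$ by a polynomial of degree less than $D$, and set
	\[
		u_i := 1 + \phi_i + 2NX^D \in \zz[X],
	\]
	where $N \in \nn$ is odd and so large that every $u_i$ is positive on $J$. These polynomials are distinct, and they are irreducible by Eisenstein's criterion at $2$ applied to their reciprocals.

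	Let $S$ be the semiring given by Proposition~\ref{prop:pullback} for $U$, $D$, and $T$. Then~(1) is clear. The residue of $u^h$ is $1 + \sum_i h_i \phi_i$ for every $h \in \zz^n$, so~(2) follows from the claim. For $j \in \ldb 1,D-1 \rdb$, the residue of $X^j u^h$ has constant term $0$ and has coefficient $1$ at $X^j$. It is therefore not a sum of elements in~\eqref{eq:products}, which proves~(3). Every step of the construction is effective.
\end{proof}

We can now describe the monoids $\ldb x \rdb$.

\begin{theorem} \label{thm:realization}
	For a monoid $M$, the following conditions are equivalent.
	\begin{enumerate}
		\item[(a)] $M \cong \ldb x \rdb$ for some $x \in S^*$, where $S$ is a finitely generated positive semiring.
		\smallskip

		\item[(b)] $M$ is isomorphic to a recursively enumerable submonoid of $\zz^n$ for some $n \in \nn$.
		\smallskip

		\item[(c)] $M \cong \ldb x \rdb$ for some $x \in S^*$, where $S \subseteq \qq(\pi)$ is a finitely generated positive semiring.
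	\end{enumerate}
\end{theorem}

\begin{proof}
	(a) $\Rightarrow$ (b): Let $R$ be the subring of $\rr$ generated by $S$ and $x^{-1}$. By Roquette's theorem, the positive units of $R$ form a finitely generated group. This group is torsion-free, so it has a basis $w_1, \dots, w_n$, and it contains $\ldb x \rdb$. If $n = 0$, then $M$ is trivial and we are done. Otherwise, $M$ is isomorphic to
	\[
		\{h \in \zz^n : w_1^{h_1} \cdots w_n^{h_n} = f \text{ and } fg = x^k \text{ for some } f,g \in S \text{ and } k \in \nn\}.
	\]
	By Hilbert's basis theorem, $R$ is a finitely presented ring, so the equalities between polynomial expressions in its generators can be listed by an algorithm. After fixing such expressions for $x$ and the $w_i^{\pm 1}$, we see that the displayed set is recursively enumerable.
	\smallskip

	(b) $\Rightarrow$ (c): We may assume that $M = M_p$. Let $S$ be as in Proposition~\ref{prop:construction}. The $u_i$ are pairwise non-associate primes of $\zz[X]$. Thus, the map $h \mapsto u^h$ is injective and $\Lambda^\times = \{\pm u^h : h \in \zz^n\}$. It follows that
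	\[
		S \cap \Lambda^\times = \{u^h : h \in M\} \cong M.
	\]
	This submonoid of $S^*$ is divisor-closed, because a divisor of a unit of $\Lambda$ is a unit of $\Lambda$. Choose finitely many elements of $M$ that generate the group $M - M$, and let $g$ be their sum. For each $h \in M$, we have $kg - h \in M$ for all large $k$. Hence $S \cap \Lambda^\times = \ldb u^g \rdb$.
	\smallskip

	(c) $\Rightarrow$ (a): This is immediate.
\end{proof}

\smallskip
\subsection{Sets of Lengths}

Every finite nonempty subset of $\nn_{\ge 2}$ is a set of lengths in suitable Krull monoids, by Kainrath~\cite{fK99}, and in some numerical monoid, by Geroldinger and Schmid~\cite{GS18}. Theorem~\ref{thm:realization} allows us to determine all the sets, finite or infinite, that occur in our class. For instance, the set of primes occurs, and so do sets that are not recursively enumerable.

\begin{theorem} \label{thm:lengths}
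	For $L \subseteq \nn_{\ge 2}$, the following conditions are equivalent.
	\begin{enumerate}
		\item[(a)] $L = \mathsf{L}(x)$ for some nonunit $x \in S^*$, where $S$ is a finitely generated positive semiring.
		\smallskip

		\item[(b)] $L$ is a $\Sigma^0_2$ set.
	\end{enumerate}
\end{theorem}

\begin{proof}
	By Theorem~\ref{thm:realization}, condition~(a) says that $L$ is a set of lengths in a recursively enumerable submonoid $M$ of some $\zz^n$.
	\smallskip

	(a) $\Rightarrow$ (b): The units of $M$ form a subgroup of $\zz^n$, and hence a recursive set. So the set $I$ of nonunits of $M$ and the sumset $I+I$ are recursively enumerable. The set of atoms is $I \setminus (I+I)$, which is therefore $\Sigma^0_2$. An integer $\ell$ belongs to $L$ if and only if there is a sequence of $\ell$ atoms with a prescribed sum, and so $L$ is also $\Sigma^0_2$.
	\smallskip

	(b) $\Rightarrow$ (a): Take $K$ as in~\eqref{eq:Sigma2}, and let $(\ell_i,k_i)_{i \in \nn}$ be a computable enumeration of $\nn_{\ge 2} \times \nn_0$. Define $\theta \colon \zz^2 \to \rr$ by $\theta(m,n) = m\sqrt{2} + n$, and set $y := (0,1)$. The positive multiples of $\sqrt{2}$ are dense modulo $1$, so we can compute vectors $a_i = (m_i,n_i) \in \nn \times \zz$ such that
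	\[
		\frac{1}{2\ell_i} < \theta(a_i) < \frac{1}{\ell_i} \quad \text{and} \quad m_i > \sum_{j < i} \ell_j^2 m_j.
	\]
	Set $b_i := y - (\ell_i - 1)a_i$, and note that $\theta(b_i) > 1/\ell_i$.

	We claim that the only expressions of $y$ as a sum of the vectors $a_j$ and $b_j$ are
	\begin{equation} \label{eq:expressions}
		y = (\ell_i - 1)a_i + b_i \qquad (i \in \nn).
	\end{equation}
	Suppose that $y = \sum_j (r_j a_j + s_j b_j)$ with $r_j, s_j \in \nn_0$. Applying $\theta$ gives $r_j < 2\ell_j$ and $s_j < \ell_j$, whence $|r_j - (\ell_j - 1)s_j| \le \ell_j^2$. The first coordinates give $\sum_j (r_j - (\ell_j - 1)s_j) m_j = 0$, and the growth of the $m_j$ forces $r_j = (\ell_j - 1)s_j$ for every $j$. Then $y = (\sum_j s_j) y$, so $\sum_j s_j = 1$, as claimed. It follows that $a_i$ and $b_i$ have only their trivial expressions, since substituting another one into~\eqref{eq:expressions} would give a second expression of $y$ involving the index $i$.
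	\smallskip

	Call $i$ \emph{cancelled} if $(\ell_i,k_i) \in K$. Let $M$ be the submonoid of $\zz^2 \times \zz$ generated by $w := (0,0,1)$, by $(a_i,0)$ and $(b_i,0)$ for all $i$, and by $(a_i,-k)$ for all cancelled $i$ and all $k \in \nn$. Then $M$ is recursively enumerable. It has no nonzero units, because $\theta$ is positive on the projection to $\zz^2$ of every generator other than $w$.

	If $i$ is cancelled, then $(a_i,-k) = (a_i,-k-1) + w$ is not an atom for any $k \in \nn_0$. If $i$ is not cancelled, then $(a_i,0)$ and $(b_i,0)$ are atoms. Indeed, by projecting to $\zz^2$ we see that an expression of either as a sum of generators consists of that generator and some copies of $w$, and the last coordinate excludes these copies. All the atoms other than $w$ thus have last coordinate $0$, and so $w$ does not occur in a factorization of $(y,0)$. Hence the factorizations of $(y,0)$ are given by~\eqref{eq:expressions} for the indices $i$ that are not cancelled. Their lengths form the set $L$.
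\end{proof}

\smallskip
\subsection{The ACCP and the Bounded and Finite Factorization Properties}

For $n = 1$, we can also locate the whole monoid $S^*$ in Figure~\ref{fig:AAZ} in the three cases that we need.

\begin{lemma} \label{lem:three cases}
	Let $S$ be as in Proposition~\ref{prop:construction} with $n = 1$. Then the following statements hold.
	\begin{enumerate}
		\item If $M_p = \zz$, then $S^*$ is an FFM.
		\smallskip

		\item If $M_p = \{0\}$, then $S^*$ is a BFM but not an FFM.
		\smallskip

		\item If $M_p = \nn_0$, then $S^*$ is not atomic.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Write $u := u_1$. The ring $\Lambda$ is a UFD in which $X$ is prime. If $M_p$ is a group, then every nonunit of $S^*$ is a nonunit of $\Lambda$. In that case, the number of nonunit factors in any product decomposition of $f \in S^*$ is at most the number of prime factors of $f$ in $\Lambda$, counted with multiplicity, and so $S^*$ is a BFM.

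	By Proposition~\ref{prop:construction}(1), the element $X^D u^k$ belongs to $S$ for every $k \in \zz$. Its divisors in $S^*$ have the form $X^j u^h$ with $j \in \ldb 0,D \rdb$, and Proposition~\ref{prop:construction}(3) forces $j \in \{0,D\}$.
	\smallskip

	(1) Here two elements of $S^*$ that are associates in $\Lambda$ are associates in $S^*$. Hence each element of the BFM $S^*$ has finitely many divisors up to associates, and so $S^*$ is an FFM.
	\smallskip

	(2) Here $u^h \in S$ only for $h = 0$, so the elements $X^D u^k$ are pairwise non-associate atoms. The equalities $X^{2D} = (X^D u^k)(X^D u^{-k})$ give infinitely many factorizations of $X^{2D}$.
	\smallskip

	(3) Here $u$ is a nonunit of $S^*$, so $X^D u^k = u \cdot X^D u^{k-1}$ is never an atom. Every product decomposition of $X^D$ has a factor of this form, and therefore $X^D$ has no factorization.
\end{proof}

\begin{theorem} \label{thm:multiplicative}
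	For each of the following properties, no algorithm decides from finitely many positive generators of a semiring $S \subseteq \qq(\pi)$ whether $S^*$ has that property: being atomic, satisfying the ACCP, being a BFM, and being an FFM.
\end{theorem}

\begin{proof}
	Let $p_0 \in \zz[V_3, \dots, V_m]$ be arbitrary, and call it solvable if it has a zero in nonnegative integers. We apply Proposition~\ref{prop:construction} with $n = 1$.

	For $p := (V_1 - 1)^2 + V_2^2 + p_0^2$, the monoid $M_p$ is $\nn_0$ if $p_0$ is solvable and $\{0\}$ otherwise. By Lemma~\ref{lem:three cases}, each of the first three properties holds for $S^*$ if and only if $p_0$ is not solvable. For $p := p_0$, regarded as a polynomial in $V_1, \dots, V_m$, the monoid $M_p$ is $\zz$ if $p_0$ is solvable and $\{0\}$ otherwise. In this case, $S^*$ is an FFM if and only if $p_0$ is solvable. Since the generators of $S$ are computable from $p$, the statement follows from Theorem~\ref{thm:DPRM}.
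\end{proof}

Our constructions leave the following cases open.

\begin{question}
	Is additive atomicity decidable for positive semirings with two generators in $\qq(\pi)$, or with finitely many algebraic generators?
\end{question}

\begin{question}
	For finitely generated positive semirings contained in $\qq(\pi)$, is the additive ACCP decidable? Are half-factoriality and unique factorization decidable for either monoid?
\end{question}

Figure~\ref{fig:summary} collects the undecidability results of the paper.

\begin{figure}[h]
	\begin{tikzcd}
		\textbf{UFM} \arrow[r, Rightarrow] \arrow[d, Rightarrow] & \textbf{HFM} \arrow[d, Rightarrow] \\
		\textbf{FFM}^{\,\times} \arrow[r, Rightarrow] & \textbf{BFM}^{\,\times} \arrow[r, Rightarrow] & \textbf{ACCP}^{\,\times} \arrow[r, Rightarrow] & \textbf{atomic}^{\,\times,\,+}
	\end{tikzcd}
	\caption{The marks $\times$ and $+$ indicate the properties proved undecidable for the multiplicative and the additive monoid, respectively, of a finitely generated positive semiring.}
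	\label{fig:summary}
\end{figure}

\end{document}
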